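\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\conn}{conn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyc}{\overrightarrow{C}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title[Homomorphism complexes and entropy]{Homomorphism complexes, entropy, and\\ a sharp Lov\'asz theorem for oriented colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lov\'asz bounded the chromatic number of a graph from below by the connectivity of its neighborhood complex. Dochtermann and Singh asked for a corresponding obstruction theory for directed graphs, and proposed the directed triangle $\Cyc_3$ as a test graph. We determine the strength of this obstruction: the least oriented chromatic number of an oriented graph $G$ for which $\Hom(\Cyc_3,G)$ is $k$-connected is $\exp(\Theta(\sqrt{k}))$.

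The lower bound comes from a general estimate on the equivariant index of a homomorphism complex, which we prove by applying Morse theory to an entropy functional. The same estimate limits the classical topological bounds. For an undirected graph with $n$ vertices and clique number $\omega$, the $\Z_2$-index of $\Hom(K_2,G)$ is at most $10\,\omega\ln^2(en/\omega)$. Thus Lov\'asz's bound and its box complex refinements never exceed the clique number by more than a factor $O(\log^2 n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A theorem of Lov\'asz \cite{Lov} says that a graph $G$ with a $k$-connected neighborhood complex has chromatic number at least $k+3$. In the language of Babson and Kozlov \cite{BK1,BK2}, the neighborhood complex is homotopy equivalent to the homomorphism complex $\Hom(K_2,G)$. The symmetry of $K_2$ makes this a free $\Z_2$-space, and an $n$-coloring maps it equivariantly to a sphere of dimension $n-2$. The argument therefore gives
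\[
\chi(G)\ \geq\ \ind\Hom(K_2,G)+2 .
\]
This index bound dominates the bounds obtained from the connectivity, the coindex, or the Stiefel--Whitney height of the box complexes of $G$. See \cite{MZ,DM} for these comparisons.

Dochtermann and Singh \cite{DS} developed homomorphism complexes for directed graphs. In that setting colorings are replaced by homomorphisms to tournaments, and $\chi$ by the oriented chromatic number $\chi_o$. In \cite[Section 7.2]{DS} they ask whether their complexes support an obstruction theory like that of Lov\'asz. A directed edge has no symmetry, so they suggest the directed triangle $\Cyc_3$ with its action of $\Z_3$. From the dimension of $\Hom(\Cyc_3,T)$ they obtain obstructions for two particular tournaments $T$, on five and seven vertices.

For an arbitrary tournament on $n$ vertices this dimension is at most $n-3$. Hence $\chi_o(G)\geq k+4$ whenever $\Hom(\Cyc_3,G)$ is $k$-connected. This argument ignores the orientation of the target, and it bounds the chromatic number of the underlying graph equally well. We show that the true bound for oriented colorings is much larger, and we find the order of its logarithm.

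\subsection{Our results}
We write $\Cyc_p$ for the directed cycle of length $p$. Our answer to the question of Dochtermann and Singh is the case $p=3$ of the following.

\begin{theorem}[Theorems \ref{thm:oriented} and \ref{thm:sharp}]
Let $p$ be an odd prime and let $k\geq 0$.
\begin{enumerate}
\item If $G$ is an oriented graph and $\Hom(\Cyc_p,G)$ is $k$-connected, then
\[
\chi_o(G)\ \geq\ \exp\Big(\sqrt{\tfrac{k+1}{9p}}-1\Big).
\]
\item There is an oriented graph $G$ such that $\Hom(\Cyc_p,G)$ is $k$-connected and
\[
\chi_o(G)\ \leq\ (4p+4)^{4\sqrt{k+2}} .
\]
\end{enumerate}
\end{theorem}

A lower bound of the same shape holds for every test digraph $F$ with a symmetry of prime order that acts freely on $\Hom(F,T)$ for all tournaments $T$ (Theorem \ref{thm:test}).

These bounds follow from one estimate, Theorem \ref{thm:main}, which applies to any pair of digraphs $F$ and $H$. We regard a point of $\Hom(F,H)$ as a family of probability distributions on $V(H)$, one for each vertex of $F$, that violates no edge. We enlarge the complex by allowing a small probability of violation, and we study the function ``violation minus a small multiple of entropy''. A Frobenius norm estimate shows that its Hessian has few negative eigenvalues. By Morse theory, its sublevel sets have the homotopy type of complexes of small dimension.

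The estimate also applies to digraphs with $2$-cycles, and so to undirected graphs. Let $\omega(H)$ be the largest size of a set of vertices of $H$ that are pairwise joined in both directions.

\begin{theorem}[Theorem \ref{thm:clique} and Proposition \ref{prop:extremal}]
Let $H$ be a loopless digraph with $n$ vertices, and put $\omega=\omega(H)$.
\begin{enumerate}
\item For every prime $p$ we have $\ind\Hom(\Cyc_p,H)\leq 9p\,\omega\ln^2(en/\omega)$. For odd $p$ and large $n/\omega$, this is best possible up to a factor depending only on $p$.
\item If $H$ is an undirected graph, then $\ind\Hom(K_2,H)\leq 10\,\omega\ln^2(en/\omega)$. The exponent $2$ cannot be replaced by any number less than $3/2$.
\end{enumerate}
\end{theorem}

Part (2) says that the index bound is always within a factor $O(\log^2 n)$ of the clique number. It follows that a graph for which this bound equals $\chi$ has a clique or an independent set of size $n^{1/2-o(1)}$, and that the bound is NP-hard to approximate within $n^{1-\varepsilon}$ (Corollary \ref{cor:consequences}). We do not determine the optimal exponent in (2). As a further application, a triangulated $d$-dimensional lens space with fundamental group of fixed odd prime order has $\exp(\Omega(\sqrt d))$ vertices (Corollary \ref{cor:lens}).

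The square root in the exponent has precedents in geometry. Figiel, Lindenstrauss, and Milman \cite{FLM} proved that a centrally symmetric $d$-polytope with $a$ vertices and $b$ facets satisfies $\ln a\cdot\ln b\geq cd$. Their examples, which alternate sums and products, are the model for our construction in Section \ref{sec:constructions}. Adiprasito, Avvakumov, and Karasev \cite{AAK} triangulated $\R P^d$ with $\exp(O(\sqrt d\log d))$ vertices.

The closest earlier work known to us is a recent preprint of Frick, Hosseini, Myzelev, Narayanan, and Vasileuski \cite{FHMNV}, which we cite from memory and do not use. It proves a lower bound $\exp(\Omega(\sqrt d))$ for triangulations of $\R P^d$, and applies this to topological bounds for triangle-free graphs. We therefore claim no priority for the triangle-free case of (2). For random graphs, Kahle \cite{Kah} had shown that Lov\'asz's bound is only logarithmic in $n$.

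Two ingredients of our proof are borrowed. Bounding homotopical dimension through the signature of a Hessian is the method of Andreotti and Frankel \cite{AF}. Controlling the number of large eigenvalues by a Frobenius norm is familiar from mean-field approximation, as in \cite{BM}.

\subsection{Paper outline}
Section \ref{sec:definitions} fixes notation and records the facts we need from equivariant topology and Morse theory. Section \ref{sec:structural} proves the general estimate. Section \ref{sec:obstructions} applies it to oriented colorings and to undirected graphs. Section \ref{sec:constructions} contains the constructions showing sharpness, and Section \ref{sec:further} lists open questions.

\section{Definitions and objects of study}\label{sec:definitions}

\subsection{Directed graphs}
A \emph{digraph} $H$ has a finite nonempty vertex set $V(H)$ and an edge set $E(H)\subseteq V(H)\times V(H)$. A \emph{homomorphism} is a map of vertex sets that takes edges to edges. We identify undirected graphs with loopless symmetric digraphs. An \emph{oriented graph} is a digraph in which $(a,b)$ and $(b,a)$ are never both edges; in particular it has no loops.

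The \emph{oriented chromatic number} $\chi_o(G)$ of an oriented graph $G$ is the least order of an oriented graph, or equivalently of a tournament, that receives a homomorphism from $G$. The number $\omega(H)$ defined above is the usual clique number if $H$ is undirected, and it equals $1$ if $H$ is oriented.

The cycle $\Cyc_p$ has vertex set $\Z_p$ and edges $(i,i+1)$. Note that $\Cyc_2$ is the undirected edge, which we denote by $K_2$.

\subsection{Homomorphism complexes}
A \emph{multihomomorphism} from $F$ to $H$ assigns a nonempty set $\eta(u)\subseteq V(H)$ to each $u\in V(F)$, so that $\eta(u)\times\eta(w)\subseteq E(H)$ for all $(u,w)\in E(F)$. These index the cells of the complex $\Hom(F,H)$ of \cite{DS}. For undirected graphs this is the complex of \cite{BK1}.

We use the following realization. Let $\Delta$ be the simplex of probability vectors on $V(H)$, and write a point of $\Delta^{V(F)}$ as $x=(x_u)_{u\in V(F)}$.

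\begin{defn}
The \emph{defect} of $x\in\Delta^{V(F)}$ is
\[
\mathcal{E}(x)=\sum_{(u,w)\in E(F)}\ \sum_{(a,b)\notin E(H)} x_u(a)\,x_w(b).
\]
The inner sum is over all ordered pairs of vertices of $H$ that are not edges, including pairs with $a=b$.
\end{defn}

The defect vanishes exactly when the supports of the $x_u$ form a multihomomorphism. Hence
\[
\Hom(F,H)=\{x\in\Delta^{V(F)}:\mathcal{E}(x)=0\}.
\]
A group $\Gamma$ acting on $F$ acts on $\Delta^{V(F)}$ by $(gx)_u=x_{g^{-1}u}$, and this action preserves $\mathcal{E}$. A homomorphism $G\to H$ induces a $\Gamma$-map $\Hom(F,G)\to\Hom(F,H)$ by pushing probability vectors forward. For $F=\Cyc_p$ we always take $\Gamma=\Z_p$, with generator $\tau$ acting by $(\tau x)_i=x_{i+1}$.

\subsection{Equivariant topology}
Let $\Gamma$ be a nontrivial finite group, and let $E_d\Gamma$ be the join of $d+1$ copies of $\Gamma$. This is a free $\Gamma$-complex which is $d$-dimensional and $(d-1)$-connected. For $\Gamma=\Z_2$ it is the sphere $S^d$.

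The \emph{index} $\ind X$ of a $\Gamma$-space $X$ is the least dimension of a free $\Gamma$-CW complex that receives a $\Gamma$-map from $X$. Equivalently, it is the least $d$ for which there is a $\Gamma$-map $X\to E_d\Gamma$. The \emph{coindex} $\coind X$ is the largest $d$ for which there is a $\Gamma$-map $E_d\Gamma\to X$. Both are $-1$ for the empty space, and both are monotone under $\Gamma$-maps. We have
\begin{equation}\label{eq:dold}
\conn X+1\ \leq\ \coind X\ \leq\ \ind X,
\end{equation}
where the second inequality is Dold's theorem. See \cite[Chapter 6]{Mat}.

\subsection{Morse theory}
We need one consequence of classical Morse theory.

\begin{lemma}\label{lem:morse}
Let $\Gamma$ act by affine maps on a finite-dimensional real affine space, and let $\Omega$ be an invariant open subset on which the action is free. Let $f:\Omega\to\R$ be smooth, bounded, and invariant. Suppose that $a<b$, that $\{f\leq b\}$ is compact, and that at each point of this set the Hessian of $f$ is positive definite on some subspace of codimension at most $D$. Then $\ind\{f\leq a\}\leq D$.
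\end{lemma}

\begin{proof}
The function $f$ descends to the manifold $\Omega/\Gamma$. By \cite[Corollary 6.8]{Mil}, a bounded smooth function on a manifold can be uniformly approximated by a function without degenerate critical points, with the first two derivatives also approximated on a given compact set. We lift such an approximation to an invariant function $g$ on $\Omega$ with $|g-f|<\theta$, where $\theta=(b-a)/3$.

The Hessian hypothesis says that at most $D$ eigenvalues are nonpositive. Eigenvalues vary continuously and $\{f\leq b\}$ is compact, so we can choose $g$ to satisfy the same hypothesis on this set.

Let $c\in(a+\theta,b-\theta)$ be a regular value of $g$, and put $N=\{g\leq c\}$. Then
\[
\{f\leq a\}\subseteq N\subseteq\{f\leq b\}.
\]
So $N$ is compact, and each critical point of $g$ in $N$ has Morse index at most $D$. By \cite[\S 3]{Mil} there is a homotopy equivalence $h:N/\Gamma\to Y$, where $Y$ is a CW complex of dimension at most $D$.

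Pull the principal $\Gamma$-bundle $N\to N/\Gamma$ back along a homotopy inverse of $h$. This gives a free $\Gamma$-CW complex $\widetilde Y$ covering $Y$. By homotopy invariance of pullbacks we have $h^*\widetilde Y\cong N$, and hence there is a $\Gamma$-map $N\to\widetilde Y$.
\end{proof}

\section{The index of a homomorphism complex}\label{sec:structural}

The action of $\Gamma$ on $\Hom(F,H)$ is free precisely when every point of $\Delta^{V(F)}$ with nontrivial stabilizer has positive defect. In this section we show that a quantitative form of this condition bounds the index.

\begin{thm}\label{thm:main}
Let $F$ and $H$ be digraphs with $m$ and $n$ vertices, and let a nontrivial finite group $\Gamma$ act on $F$. Suppose that $\delta>0$ and that $\mathcal{E}(x)\geq\delta$ for every $x\in\Delta^{V(F)}$ fixed by a nonidentity element of $\Gamma$. Then for every $1\leq s\leq n$,
\[
\ind\Hom(F,H)\ \leq\ ms+\frac{4m^2}{\delta}\,\ln^2\Big(\frac{en}{s}\Big).
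\]
\end{thm}

We index the coordinates of $x$ by the set $I=V(F)\times V(H)$, so that $x_i=x_u(a)$ for $i=(u,a)$. The first lemma compares the Hessian of the defect with the Hessian of the entropy.

\begin{lemma}\label{lem:hessian}
Suppose that all coordinates of $x\in\Delta^{V(F)}$ are positive, and let $\lambda>0$. Then the quadratic form
\[
q(\xi)=\xi^{T}(\nabla^2\mathcal{E})\,\xi+\lambda\sum_{i\in I}\frac{\xi_i^2}{x_i}
\]
is positive definite on a subspace of $\R^I$ of codimension at most $4\mathcal{E}(x)/\lambda^2$.
\end{lemma}

\begin{proof}
Let $B$ be the $I\times I$ matrix whose entry at $((u,a),(w,b))$ is $1$ if $(u,w)\in E(F)$ and $(a,b)\notin E(H)$, and is $0$ otherwise. Then $\mathcal{E}(x)=x^TBx$ and $\nabla^2\mathcal{E}=B+B^T$. Let $S$ be the diagonal matrix with entries $\sqrt{x_i}$, and put $M=S(B+B^T)S$. Then
\[
q(S\zeta)=\zeta^TM\zeta+\lambda\|\zeta\|^2 .
\]
Since the entries of $B$ are $0$ or $1$, the Frobenius norm of $SBS$ satisfies
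\[
\|SBS\|_{\mathrm{Fr}}^2=\sum_{i,j}B_{ij}\,x_ix_j=\mathcal{E}(x).
\]
So the squares of the eigenvalues of the symmetric matrix $M$ sum to at most $4\mathcal{E}(x)$. At most $4\mathcal{E}(x)/\lambda^2$ of these eigenvalues are therefore $\leq-\lambda$. The form $\zeta\mapsto q(S\zeta)$ is positive definite on the span of the remaining eigenvectors.
\end{proof}

To obtain $\ln(en/s)$ in place of $\ln n$, we flatten the entropy function on coordinates larger than $1/s$.

\begin{lemma}\label{lem:entropy}
Let $1\leq s\leq n$ and $L>\ln(en/s)$. There is a smooth, concave, nonnegative function $\varphi$ on $(0,\infty)$ such that $\varphi''(t)=-1/t$ for $t\leq 1/s$, and $\sum_a\varphi(y(a))\leq L$ for every $y\in\Delta$ with positive coordinates.
\end{lemma}

\begin{proof}
Define $b$ by $1+\ln(bn)=L$, so that $b>1/s\geq 1/n$. Choose a smooth function $\kappa:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/s]$ and $0$ on $[b,\infty)$. Put
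\[
\varphi(t)=\int_0^t\kappa(r)\,dr+t\int_t^\infty\frac{\kappa(r)}{r}\,dr .
\]
Then $\varphi\geq0$ and $\varphi''(t)=-\kappa(t)/t$. By concavity,
\[
\sum_a\varphi(y(a))\leq n\,\varphi(1/n)\leq 1+\ln(bn)=L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Hom(F,H)$ is nonempty. Fix $L>\ln(en/s)$, and take $\varphi$ from Lemma \ref{lem:entropy}. Fix $0<\lambda<\delta/(mL)$, and put $\theta=(\delta-\lambda mL)/4>0$. Let $P$ be the relative interior of $\Delta^{V(F)}$, and let $x^0\in P$ be the point with all coordinates equal to $1/n$.

We first move the complex into $P$. For $0<t<1$, the map $x\mapsto(1-t)x+tx^0$ is equivariant and takes $\Hom(F,H)$ onto a compact set $X\subseteq P$. Choose $t$ so small that $\mathcal{E}<\theta$ on $X$. Then choose $\varepsilon>0$ so small that $-\varepsilon\sum_i\ln x_i<\theta$ on $X$. Define an invariant smooth function on $P$ by
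\[
f(x)=\mathcal{E}(x)-\lambda\sum_{i\in I}\varphi(x_i)-\varepsilon\sum_{i\in I}\ln x_i .
\]
The first two terms are bounded, and the last tends to $+\infty$ at the boundary of $P$. Hence $f$ is bounded below and each set $\{f\leq c\}$ is compact. Since $\varphi\geq 0$, we have $X\subseteq\{f\leq2\theta\}$.

Let $\Omega=\{f<4\theta\}$. The last term of $f$ is nonnegative, so every $x\in\Omega$ satisfies
\[
\mathcal{E}(x)\leq f(x)+\lambda mL<4\theta+\lambda mL=\delta .
\]
By hypothesis, $\Gamma$ therefore acts freely on $\Omega$.

Next we consider the Hessian of $f$ at a point $x\in\Omega$. The coordinates of $x$ sum to $m$, so at most $ms$ of them exceed $1/s$. If $\xi\in\R^I$ vanishes on these coordinates, then
\[
\xi^T(\nabla^2f)\,\xi=q(\xi)+\varepsilon\sum_{i\in I}\frac{\xi_i^2}{x_i^2}\ \geq\ q(\xi),
\]
where $q$ is the form in Lemma \ref{lem:hessian}. So $\nabla^2f$ is positive definite on a subspace of $\R^I$ of codimension at most
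\[
D=ms+4\delta/\lambda^2 .
\]
This subspace meets the tangent space of $P$ in a subspace of codimension at most $D$ in that tangent space.

We apply Lemma \ref{lem:morse} in the affine hull of $P$, with $a=2\theta$ and $b=3\theta$. It gives $\ind\Hom(F,H)\leq D$. The theorem follows on letting $\lambda$ increase to $\delta/(mL)$ and $L$ decrease to $\ln(en/s)$.
\end{proof}

\section{Obstructions to homomorphisms}\label{sec:obstructions}

To apply Theorem \ref{thm:main} we must bound the defect of a symmetric point. We use the theorem of Motzkin and Straus \cite{MS}. It states that if $G$ is an undirected graph and $y$ is a probability vector on $V(G)$, then the sum of $y(a)y(b)$ over all ordered adjacent pairs is at most $1-1/\omega(G)$.

\begin{lemma}\label{lem:MS}
Let $H$ be a loopless digraph and let $y\in\Delta$. Then
\[
\sum_{(a,b)\notin E(H)}y(a)y(b)\ \geq\ \frac1{2\omega(H)} .
\]
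If $H$ is undirected, the sum is at least $1/\omega(H)$.
\end{lemma}

\begin{proof}
The second claim restates the Motzkin--Straus theorem. For the first, let $H'$ be the undirected graph formed by the $2$-cycles of $H$, so that $\omega(H')=\omega(H)$. If $(a,b)\notin E(H')$, then at least one of $(a,b)$ and $(b,a)$ is missing from $E(H)$. Hence twice the sum for $H$ is at least the sum for $H'$.
\end{proof}

\begin{thm}\label{thm:clique}
Let $p$ be a prime, and let $H$ be a loopless digraph with $n$ vertices and $\omega=\omega(H)$. Then
\[
\ind\Hom(\Cyc_p,H)\ \leq\ 9p\,\omega\ln^2(en/\omega).
\]
If $H$ is undirected, then $\ind\Hom(K_2,H)\leq10\,\omega\ln^2(en/\omega)$.
\end{thm}

\begin{proof}
Since $p$ is prime, a point $x$ fixed by a nonidentity element of $\Z_p$ has all of its $p$ probability vectors equal. By Lemma \ref{lem:MS} its defect is at least $\delta=p/(2\omega)$. Theorem \ref{thm:main} with $m=p$ and $s=\omega$ bounds the index by $p\omega+8p\omega\ln^2(en/\omega)$.

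If $H$ is undirected and $p=2$, we may take $\delta=2/\omega$, and the bound becomes $2\omega+8\omega\ln^2(en/\omega)$. Both claims follow because $\ln(en/\omega)\geq1$.
\end{proof}

\subsection{Oriented colorings}

\begin{thm}\label{thm:oriented}
Let $p$ be an odd prime, let $k\geq 0$, and let $G$ be an oriented graph. If $\Hom(\Cyc_p,G)$ is $k$-connected, or more generally has index at least $k+1$, then
\[
\chi_o(G)\ \geq\ \exp\Big(\sqrt{\tfrac{k+1}{9p}}-1\Big).
\]
\end{thm}

\begin{proof}
Let $G\to T$ be a homomorphism to a tournament on $n=\chi_o(G)$ vertices. Since $\omega(T)=1$, inequality \eqref{eq:dold} and Theorem \ref{thm:clique} give
\[
k+1\leq\ind\Hom(\Cyc_p,G)\leq\ind\Hom(\Cyc_p,T)\leq9p\ln^2(en).\qedhere
\]
\end{proof}

In particular, if $T$ is a tournament on $n$ vertices, the connectivity of $\Hom(\Cyc_3,T)$ is $O(\log^2n)$. Neighborhood complexes of tournaments behave differently, since their connectivity can be linear in $n$ \cite[Section 5]{DS}.

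We turn to other test digraphs. If $\Z_p$ acts on $F$, let $F/\Z_p$ be the digraph whose vertices are the orbits and whose edges are the images of the edges of $F$. If this quotient is an oriented graph, it lies in a tournament $T$, and the quotient map is a fixed point of $\Hom(F,T)$. Dold's theorem then does not apply to $T$. In every other case we get a bound of the same form as for cycles.

\begin{thm}\label{thm:test}
Let $p$ be a prime, and let $\Z_p$ act on a digraph $F$ with $m$ vertices so that $F/\Z_p$ has a loop or a $2$-cycle. If $G$ is an oriented graph and $\Hom(F,G)$ is $k$-connected, where $k\geq 0$, then
\[
\chi_o(G)\ \geq\ \exp\Big(\frac{\sqrt{k+1}}{3m}-1\Big).
\]
\end{thm}

\begin{proof}
By hypothesis $F$ has edges $(u,w)$ and $(w',u')$, possibly equal, with $u'$ in the orbit of $u$ and $w'$ in the orbit of $w$. Let $G\to T$ be a homomorphism to a tournament on $n=\chi_o(G)$ vertices, and consider the defect with target $T$.

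A fixed point $x$ has $x_{u'}=x_u$ and $x_{w'}=x_w$. For any $a,b\in V(T)$, at least one of $(a,b)$ and $(b,a)$ is not an edge. So the terms of $\mathcal{E}(x)$ belonging to $(u,w)$ and $(w',u')$ have sum at least $\sum_{a,b}x_u(a)x_w(b)=1$, and hence $\mathcal{E}(x)\geq1/2$. Theorem \ref{thm:main} with $s=1$ now gives
\[
k+1\leq\ind\Hom(F,T)\leq m+8m^2\ln^2(en)\leq9m^2\ln^2(en).\qedhere
\]
\end{proof}

\subsection{Undirected graphs}
Let $G$ be an undirected graph on $n$ vertices. The complex $\Hom(K_2,K_r)$ is the sphere $S^{r-2}$ with its antipodal action \cite{BK1}. Together with Theorem \ref{thm:clique}, this yields
\begin{equation}\label{eq:sandwich}
\omega(G)\ \leq\ \coind\Hom(K_2,G)+2\ \leq\ \ind\Hom(K_2,G)+2\ \leq\ 12\,\omega(G)\ln^2(en).
\end{equation}

\begin{cor}\label{cor:consequences}
Let $t(G)$ denote either $\coind\Hom(K_2,G)+2$ or $\ind\Hom(K_2,G)+2$.
\begin{enumerate}
\item If $t(G)=\chi(G)$, then $G$ has a clique or an independent set of size at least $\sqrt n/(4\ln(en))$.
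\item For every $\varepsilon>0$, it is NP-hard to approximate $t(G)$ within a factor $n^{1-\varepsilon}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\alpha(G)$ be the independence number. Under the hypothesis of (1), inequality \eqref{eq:sandwich} gives
\[
n\leq\alpha(G)\chi(G)\leq12\,\alpha(G)\,\omega(G)\ln^2(en),
\]
and (1) follows. Zuckerman \cite{Zuc} proved that for every $\varepsilon>0$ it is NP-hard to approximate $\omega(G)$ within $n^{1-\varepsilon}$. This and \eqref{eq:sandwich} imply (2).
\end{proof}

\begin{rem}
Other symmetric test graphs are subject to the same limitation. Let $F$ be an undirected graph on $m$ vertices with an involution that flips an edge, such as an odd cycle or a complete graph. By Lemma \ref{lem:MS} we can take $\delta=2/\omega$ and $s=\omega$ in Theorem \ref{thm:main}, where $\omega=\omega(G)$. This gives
\[
\ind\Hom(F,G)\leq m\omega+2m^2\omega\ln^2(en/\omega).
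\]
\end{rem}

\section{Constructions and sharpness}\label{sec:constructions}

In this section $p$ is a prime, $\Gamma=\Z_p$ has generator $\tau$, and $\ell\in\{2,3\}$. All spaces are finite simplicial complexes with a free simplicial action of $\Gamma$. A \emph{$\Gamma$-cover} of such a space is a finite cover by nonempty open sets that are permuted by $\Gamma$.

\begin{defn}
A tuple $(\U_1,\dots,\U_\ell)$ of $\Gamma$-covers is \emph{untwisted} if the following holds. Whenever $U_i\in\U_i$ and $g\in\Gamma$ satisfy
\[
U_i\cap U_{i+1}\neq\emptyset\quad(1\leq i<\ell),\qquad U_\ell\cap gU_1\neq\emptyset,
\]
we have $g=1$. A single $\Gamma$-cover $\U$ is \emph{$\ell$-untwisted} if the $\ell$-tuple $(\U,\dots,\U)$ is untwisted.
\end{defn}

Cyclic rotation of a tuple preserves this property. Indeed, $(U_1,\dots,U_\ell)$ satisfies the displayed conditions for $g$ exactly when $(U_2,\dots,U_\ell,gU_1)$ does.

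\subsection{Digraphs from covers}
Given a $\Gamma$-cover $\U$, let $H(\U)$ be the digraph with vertex set $\U$ in which $(U,U')$ is an edge if $\tau U\cap U'\neq\emptyset$. This is a directed form of a construction of Csorba \cite{Cso} and of Dochtermann and Schultz \cite{DSch}.

\begin{lemma}\label{lem:cover}
Let $\U$ be an $\ell$-untwisted $\Gamma$-cover of $X$.
\begin{enumerate}
\item There is a $\Gamma$-map $X\to\Hom(\Cyc_p,H(\U))$.
\item If $\ell=2$ and $p$ is odd, then $H(\U)$ is an oriented graph.
\item If $\ell=3$ and $p=2$, then $H(\U)$ is a triangle-free undirected graph.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(\rho_U)$ be a partition of unity subordinate to $\U$. Send $z\in X$ to the point $x$ with $x_i(U)=\rho_U(\tau^iz)$. This map is continuous and equivariant. If $x_i(U)>0$ and $x_{i+1}(U')>0$, then $\tau^{i+1}z\in\tau U\cap U'$, so $(U,U')$ is an edge. Hence $x$ has defect zero.

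(2) Suppose that $(U,U')$ and $(U',U)$ are edges, where possibly $U=U'$. Then $\tau U'$ meets both $U$ and $\tau^2U$. This forces $\tau^2=1$, which is impossible for odd $p$.

(3) The edge relation is symmetric since $\tau^2=1$. Suppose that $(U,U')$, $(U',U'')$, and $(U'',U)$ are edges, where the three sets need not be distinct. Then consecutive terms of the sequence $U,\ \tau U',\ U'',\ \tau U$ intersect, which forces $\tau=1$. So there are no triangles and no loops.
\end{proof}

\subsection{Small untwisted covers}
We build covers of $E_d\Gamma$ by taking joins repeatedly. At each step one cover only doubles in size, while the sizes of the others are roughly squared.

\begin{lemma}\label{lem:double}
Suppose that $X$ has an untwisted tuple $(\U_1,\dots,\U_\ell)$ with $|\U_i|=a_i$. Then $X*X$, with the diagonal action, has an untwisted tuple $(\U'_1,\dots,\U'_\ell)$ with $|\U'_1|\leq2a_1$ and $|\U'_i|\leq a_i^2+2a_i$ for $i\geq2$.
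\end{lemma}

\begin{proof}
Write a point of $X*X$ as $(y,t,z)$ with $t\in[0,1]$. Here $y\in X$ is defined when $t<1$, and $z\in X$ is defined when $t>0$. Let $\U'_1$ consist of the sets
\[
\{t<\tfrac23,\ y\in U\},\qquad\{t>\tfrac13,\ z\in U\}\qquad(U\in\U_1).
\]
For $i\geq2$, let $\U'_i$ consist of the sets
\[
\{t<\tfrac13,\ y\in U\},\qquad\{t>\tfrac23,\ z\in U\},\qquad\{0<t<1,\ y\in U,\ z\in U'\}\qquad(U,U'\in\U_i).
\]
These are $\Gamma$-covers of the stated sizes.

Suppose that $W_i\in\U'_i$ and $g\in\Gamma$ satisfy the intersection conditions in the definition. By symmetry we may assume that $W_1=\{t<\frac23,\ y\in U_1\}$ with $U_1\in\U_1$. Since $\ell\leq3$, each other $W_i$ meets $W_1$ or $gW_1$, and so contains a point with $t<\frac23$. It is therefore of the first or third kind.

It follows that $y$ is defined on all of every $W_i$, and maps $W_i$ into some $U_i\in\U_i$. Taking $y$-coordinates of points in the intersections, we see that $U_1,\dots,U_\ell$ and $g$ satisfy the intersection conditions in $X$. Hence $g=1$.
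\end{proof}

\begin{prop}\label{prop:covers}
For every $d\geq0$, the space $E_d\Gamma$ has a $2$-untwisted $\Gamma$-cover of size at most $(4p+4)^{4(d+1)^{1/2}}$, and a $3$-untwisted $\Gamma$-cover of size at most $(4p+4)^{12(d+1)^{2/3}}$.
\end{prop}

\begin{proof}
Start with $X=\Gamma$, and let each $\U_i$ be the cover by singletons. This tuple is untwisted. A \emph{round} consists of $\ell$ applications of Lemma \ref{lem:double}, with the tuple rotated so that each cover comes first once.

Put $q=2^{\ell-1}$ and $b_i=|\U_i|+1$. During a round, $b_i$ is at most doubled in one step, and at most squared in each of the other $\ell-1$ steps. Its new value $b_i'$ therefore satisfies
\[
4b_i'\leq4(2b_i)^q\leq(4b_i)^q .
\]
After $j$ rounds the space is the join of $2^{\ell j}$ copies of $\Gamma$, and each cover has size at most $(4p+4)^{q^j}$.

Let $\U$ consist of the nonempty sets $U_1\cap\dots\cap U_\ell$ with $U_i\in\U_i$. This $\Gamma$-cover refines every $\U_i$, so it is $\ell$-untwisted. Its size is at most $(4p+4)^{\ell q^j}$.

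Finally, take $j$ minimal with $2^{\ell j}\geq d+1$, so that $q^j\leq q(d+1)^{1-1/\ell}$. Restricting $\U$ to the invariant subcomplex $E_d\Gamma$ gives the required cover, since $\ell q=4$ for $\ell=2$ and $\ell q=12$ for $\ell=3$.
\end{proof}

\subsection{Sharpness of the bounds}
To pass from coindex to connectivity we use Dochtermann's universality theorem \cite{Doc}, in the following form. Let $F$ be a connected undirected graph with at least one edge. There is an integer $r$ such that, for every finite simplicial complex $X$, we have $\Hom(F,R)\simeq X$. Here $R$ is the $1$-skeleton of the $r$th barycentric subdivision of $X$, with a loop added at each vertex.

\begin{thm}\label{thm:sharp}
Let $p$ be an odd prime and let $k\geq0$. There is an oriented graph $G$ such that $\Hom(\Cyc_p,G)$ is $k$-connected and $\chi_o(G)\leq(4p+4)^{4\sqrt{k+2}}$.
\end{thm}

\begin{proof}
The complex $X=E_{k+1}\Gamma$ is $k$-connected. Let $\U$ be the $2$-untwisted cover of $X$ from Proposition \ref{prop:covers}. Subdivide $X$ barycentrically until the diameter of every closed vertex star is less than a Lebesgue number of $\U$. Apply the universality theorem to this subdivision and the undirected cycle $C_p$.

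We obtain a looped graph $R$ with an action of $\Gamma$ such that $\Hom(C_p,R)\simeq X$. Moreover, for each vertex $v$ of $R$ there is a set $U(v)\in\U$ that contains $v$ and all of its neighbors.

Let $G$ be the digraph on $V(R)$ in which $(v,v')$ is an edge if $(\tau v,v')\in E(R)$. For such an edge we have $\tau v\in\tau U(v)\cap U(v')$. So $v\mapsto U(v)$ is a homomorphism $G\to H(\U)$. By Lemma \ref{lem:cover} the target is oriented. Hence $G$ is oriented and $\chi_o(G)\leq|\U|$.

It remains to identify $\Hom(\Cyc_p,G)$. Given nonempty sets $\eta(i)\subseteq V(R)$ for $i\in\Z_p$, put $\eta'(i)=\tau^{-i}\eta(i)$. Then
\[
\eta(i)\times\eta(i+1)\subseteq E(G)\quad\Longleftrightarrow\quad\eta'(i)\times\eta'(i+1)\subseteq E(R).
\]
Since $R$ is symmetric, the map $\eta\mapsto\eta'$ is an isomorphism $\Hom(\Cyc_p,G)\cong\Hom(C_p,R)$. This complex is homotopy equivalent to $X$, so it is $k$-connected.
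\end{proof}

The same covers show how far Theorem \ref{thm:clique} can be improved.

\begin{prop}\label{prop:extremal}
For each prime $p$ there are constants $c,C>0$ such that the following holds for all positive integers $n,\omega$ with $n\geq C\omega$.
\begin{enumerate}
\item If $p$ is odd, there is a loopless digraph $H$ on $n$ vertices with $\omega(H)=\omega$ and
\[
\coind\Hom(\Cyc_p,H)\geq c\,\omega\ln^2(n/\omega).
\]
\item If $p=2$ and $\omega\geq2$, there is an undirected graph $H$ on $n$ vertices with $\omega(H)\leq\omega$ and
\[
\coind\Hom(K_2,H)\geq c\,\omega\ln^{3/2}(n/\omega).
\]
\end{enumerate}
\end{prop}

\begin{proof}
In case (1) put $\ell=2$ and $r=\omega$. In case (2) put $\ell=3$ and $r=\lfloor\omega/2\rfloor$. Let $d$ be the largest integer for which the corresponding bound in Proposition \ref{prop:covers} is at most $n/\omega$. If $C$ is large enough, then $d$ is at least a positive constant times $\ln^{\ell/(\ell-1)}(n/\omega)$.

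Lemma \ref{lem:cover} gives a digraph $H_0$ on at most $n/\omega$ vertices and a $\Gamma$-map $E_d\Gamma\to\Hom(\Cyc_p,H_0)$. It is oriented in case (1), and undirected and triangle-free in case (2).

Form $H$ from $r$ disjoint copies of $H_0$ by adding both edges between any two vertices in different copies, and then adding isolated vertices until there are $n$ vertices. The value of $\omega(H)$ is as claimed. A convex combination of points of defect zero, one from each copy, again has defect zero. So the $r$-fold join of $E_d\Gamma$, which is $E_{r(d+1)-1}\Gamma$, maps equivariantly to $\Hom(\Cyc_p,H)$. The coindex is therefore at least $rd$.
\end{proof}

Finally, Lemma \ref{lem:cover} turns our bound for oriented graphs into a statement about triangulations.

\begin{cor}\label{cor:lens}
Let $p$ be an odd prime, and let $K$ be a simplicial complex on $N$ vertices that triangulates a lens space $S^d/\Z_p$. Then
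\[
N\ \geq\ \frac1p\exp\Big(\sqrt{\tfrac{d}{9p}}-1\Big).
\]
\end{cor}

\begin{proof}
Lift $K$ to a triangulation of $S^d$, and let $\U$ be the cover by its $pN$ open vertex stars. Since $K$ is a simplicial complex, each closed vertex star in $S^d$ projects injectively to $K$. So no vertex is equal or adjacent to both $v$ and $gv$ for $g\neq1$. This says that $\U$ is $2$-untwisted. Now \eqref{eq:dold}, Lemma \ref{lem:cover}, and Theorem \ref{thm:clique} give
\[
d\leq\ind\Hom(\Cyc_p,H(\U))\leq9p\ln^2(epN).\qedhere
\]
\end{proof}

\section{Further thoughts}\label{sec:further}

\subsection{The constant in the exponent}
Let $\mu(k)$ be the least oriented chromatic number of an oriented graph $G$ with $\Hom(\Cyc_3,G)$ $k$-connected. We have shown that $\ln\mu(k)$ has order $\sqrt k$. Does $\ln\mu(k)/\sqrt k$ converge? Our constants are not optimized, and Theorem \ref{thm:oriented} improves on $\chi_o\geq k+4$ only for large $k$. The first few values of $\mu(k)$ would also be of interest.

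\subsection{The exponent for undirected graphs}
Theorem \ref{thm:clique} and Proposition \ref{prop:extremal} place the optimal power of $\ln(en/\omega)$ for undirected graphs between $3/2$ and $2$. In our construction, excluding $2$-cycles requires two covers, while excluding triangles requires three. The upper bound uses only the Motzkin--Straus inequality and does not see this difference. Also, the graphs in Proposition \ref{prop:extremal} have large coindex, but we do not know whether their neighborhood complexes can be made equally highly connected with a comparable number of vertices.

\subsection{Other directions}
\begin{itemize}
\item \emph{Cycles of composite length.} The rotation group of $\Cyc_9$ does not act freely on $\Hom(\Cyc_9,T)$ when $T$ contains a directed triangle. Does high connectivity of $\Hom(\Cyc_9,G)$ still force a large oriented chromatic number, and at what rate?
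\item \emph{Combinatorial indices.} The cross-index and the zig-zag number \cite{DM} give lower bounds on $\chi$ that are at least as strong as the index bound. They are defined combinatorially, and our argument does not apply to them. Are they also at most $\omega$ times a power of $\log n$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AAK} K. Adiprasito, S. Avvakumov, and R. Karasev, \emph{A subexponential size triangulation of $\R P^n$}, Combinatorica 42 (2022).

\bibitem{AF} A. Andreotti and T. Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. 69 (1959).

\bibitem{BK1} E. Babson and D. N. Kozlov, \emph{Complexes of graph homomorphisms}, Israel J. Math. 152 (2006).

\bibitem{BK2} E. Babson and D. N. Kozlov, \emph{Proof of the Lov\'asz conjecture}, Ann. of Math. 165 (2007).

\bibitem{BM} A. Basak and S. Mukherjee, \emph{Universality of the mean-field for the Potts model}, Probab. Theory Related Fields 168 (2017).

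\bibitem{Cso} P. Csorba, \emph{Homotopy types of box complexes}, Combinatorica 27 (2007).

\bibitem{DM} H. R. Daneshpajouh and F. Meunier, \emph{Box complexes: at the crossroad of graph theory and topology}, arXiv:2307.00299.

\bibitem{Doc} A. Dochtermann, \emph{The universality of Hom complexes of graphs}, Combinatorica 29 (2009).

\bibitem{DSch} A. Dochtermann and C. Schultz, \emph{Topology of Hom complexes and test graphs for bounding chromatic number}, Israel J. Math. 187 (2012).

\bibitem{DS} A. Dochtermann and A. Singh, \emph{Homomorphism complexes, reconfiguration, and homotopy for directed graphs}, arXiv:2108.10948.

\bibitem{FLM} T. Figiel, J. Lindenstrauss, and V. D. Milman, \emph{The dimension of almost spherical sections of convex bodies}, Acta Math. 139 (1977).

\bibitem{FHMNV} F. Frick, K. Hosseini, E. Myzelev, A. Narayanan, and A. Vasileuski, preprint on vertex numbers of triangulations of real projective space and a topological Kruskal--Katona theorem (2026).

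\bibitem{Kah} M. Kahle, \emph{The neighborhood complex of a random graph}, J. Combin. Theory Ser. A 114 (2007).

\bibitem{Lov} L. Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A 25 (1978).

\bibitem{Mat} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{MZ} J. Matou\v{s}ek and G. M. Ziegler, \emph{Topological lower bounds for the chromatic number: a hierarchy}, Jahresber. Deutsch. Math.-Verein. 106 (2004).

\bibitem{Mil} J. Milnor, \emph{Morse Theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.

\bibitem{MS} T. S. Motzkin and E. G. Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. 17 (1965).

\bibitem{Zuc} D. Zuckerman, \emph{Linear degree extractors and the inapproximability of Max Clique and Chromatic Number}, Theory Comput. 3 (2007).

\end{thebibliography}

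\end{document}
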